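# The exact download region of threshold secret sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Langberg, Kliewer and Bruck constructed a secret sharing scheme whose total download is optimal for every number of available parties. It needs a secret whose length is divisible by a number exponential in the number of tolerated absences. We remove this condition and prove a stronger optimality property. For every secret length, every share length and every field with at least n elements, one explicit scheme attains every vector of per-party downloads that any scheme can attain, for every number of lying parties. We show that an alphabet of size n/2 is necessary for this, even for nonlinear schemes. We also determine the exact minimum share size in the original problem for almost all parameters. Finally, when no party lies, we show that packed Shamir sharing attains the whole download region for a suitable choice of points, and we extend the result to adversaries described by representable matroids.

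## 1. Introduction

### 1.1 Model

A *scheme* over an alphabet Σ of size q ≥ 2 is a randomized map from a secret m ∈ Σ^L to shares X₁,…,Xₙ ∈ Σ^b, where L, b ≥ 1. A set of parties *learns nothing* if the distribution of its shares does not depend on m. The scheme is *z-private* if every set of z parties learns nothing. Throughout, 1 ≤ z < n.

A *profile* is a vector β ∈ {0,…,b}ⁿ. Party i may send βᵢ symbols, and an unavailable party has βᵢ = 0.

Let z + 2e < n. A profile is *e-decodable* if there are messages Yᵢ ∈ Σ^{βᵢ}, each a function of Xᵢ, from which m is always recovered, even when up to e messages are replaced arbitrarily. The functions may depend on β and e, just as they may depend on the available set in [1]. *Decodable* means 0-decodable. Decoding is *by reading* if each message is a subset of the stored symbols, so that disk access equals communication.

Write cut_p(β) for the sum of the entries of β that remain after deleting the p largest.

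When any n − r shares must determine the secret, we put

$$k=n-r-z,\qquad \Lambda=\operatorname{lcm}(k,k+1,\dots,n-z).$$

Such a scheme has L ≤ kb, and it is *rate-optimal* if L = kb. Note that Λ ≥ lcm(1,…,r+1) ≥ 2^r.

### 1.2 Previous results

Wang and Wong [2] (for k = 1) and Huang, Langberg, Kliewer and Bruck [1] (in general) showed that decoding from d parties requires a total download of at least

$$\frac{dL}{d-z}.\tag{1}$$

The main theorem of [1], obtained independently by Bitar and El Rouayheb [3], gives a rate-optimal scheme that meets (1) for all n − r ≤ d ≤ n. It requires q > n and Λ | L, and all contacted parties send equally much. The strongest later results that I know of are the following.

* Bitar and Jaggi [4] showed that these schemes attain the optimal download dL/(d−z−2e) against e omniscient liars, under the corresponding divisibility condition. They also treat adversaries of limited knowledge, which we do not consider.
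* Martínez-Peñas [5] obtained schemes over fixed fields, with thresholds and overheads that are close to optimal.
* Huang and Bruck [6] gave Shamir schemes with asymptotically optimal download.
* Ding, Lin, Wang and Xing [7] reduced the share size. For a given base field, their share length is minimal within their class of "balanced" schemes. They also gave a generalized Shamir scheme meeting (1) for all d.
* Bitar et al. [8] handled unequal loads in private distributed computation by combining fresh keys in each round with fountain codes. This incurs the overhead of the fountain code.

### 1.3 New results

The argument behind (1) shows that an e-decodable profile of a z-private scheme satisfies

$$\operatorname{cut}_{z+2e}(\beta)\ \ge\ L\tag{2}$$

(see Lemma 7). Call a z-private scheme **complete** if, for every e, every profile satisfying (2) is e-decodable. A complete scheme is as good, for each profile and each e, as a scheme designed for that case alone.

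**Theorem 1 (main theorem).** For all n, z, L, b and every prime power q ≥ n, there is an explicit F_q-linear complete scheme with decoding by reading.

In particular, suppose that d parties are available, and put p = z + 2e. If (d−p)b ≥ L, the minimum total download over all schemes is exactly

$$L+p\left\lceil \frac{L}{d-p}\right\rceil\tag{3}$$

symbols, and this one scheme attains it for all such d and e.

The main theorem of [1] is the special case e = 0, L = kb, Λ | L, with equal downloads. For example, take n = 30, z = 3 and r = 15. The universal schemes of [1, 3] need a secret of at least Λ = 80,313,433,200 symbols. Theorem 1 has optimal download for every L, and with b = L/12 it is rate-optimal whenever 12 | L. Formula (3) is analogous to the result of Sun and Jafar [9] on private information retrieval with arbitrary message length.

The alphabet in Theorem 1 is optimal up to a factor of two, however long the secret is.

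**Theorem 2.** Let 2 ≤ z ≤ n − 4, 1 ≤ k < n − z, b > k and L = kb. If a complete scheme, linear or not, exists over an alphabet of size q, then there is a q-ary MDS code of length at least n − 2 with q^z words. Moreover q ≥ n/2.

If only the total download matters and nobody lies, bits suffice.

**Theorem 3.** Let N = n − z ≥ 2.

(a) Let q be any prime power, for instance q = 2, and let L ≥ N(N−1)⌈log_q n⌉. There is a z-private F_q-linear scheme with b = ⌈L/k⌉ that decodes from any d ≥ n − r parties by reading L + z⌈L/(d−z)⌉ symbols. Both quantities are optimal.

(b) Allow arbitrary finite sets of shares and messages, as in [1], and measure sizes by logarithms of cardinalities. Every rate-optimal scheme that meets (1) for all n − r ≤ d ≤ n has shares of at least Λ/k bits. If r ≥ 2 and N ≥ 2⌈log₂ n⌉ + 2, the minimum share size is exactly Λ/k bits.

The shares in [1] have (Λ/k) log₂ q bits with q > n. Part (b) removes the logarithmic factor and shows that no further reduction is possible.

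Our next result uses the standard packed Shamir encoder [10], so it keeps the algebraic properties used in multiparty computation. It needs shares of only O(n log n) bits.

**Theorem 4.** Let q ≥ n be a prime power, 1 ≤ k ≤ n − z, and b ≥ max(2, n−z). Let E = F_q(γ) have degree b over F_q, and let α₁,…,αₙ ∈ F_q be distinct. To share a secret in E^k, choose f ∈ E[x] of degree less than z + k uniformly, subject to

$$\big(f(\gamma),f(\gamma^q),\dots,f(\gamma^{q^{k-1}})\big)$$

being the secret, and give f(αᵢ) to party i. View this as a scheme over F_q with L = kb. Then a profile is decodable if and only if cut_z(β) ≥ L.

The authors of [1] asked about non-threshold structures. We answer this for representable matroids.

**Theorem 5.** Let 𝓜 be a matroid of rank z on {1,…,n}, represented over F_q. Suppose q > n − z, b ≥ n − z and L ≤ (n−z)b. There is an F_q-linear scheme in which every independent set learns nothing, and in which β is decodable if and only if

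$$\sum_{i\notin B}\beta_i\ge L\quad\text{for every independent set }B.\tag{4}$$

No scheme with this privacy decodes any other profile.

This covers, for example, adversaries who corrupt at most z_t parties at site t and at most z parties overall. In Theorems 4 and 5 the message functions can be found with polynomially many field operations. For efficient linear schemes, some restriction on the adversary is needed.

**Proposition 6.** Suppose that for every n-vertex graph and every L ≤ n there is a linear scheme with poly(n)-bit shares such that:

* the independent sets of the graph learn nothing;
* every profile satisfying (4) for these sets is decodable with linear messages.

Then coNP ⊆ NP/poly.

## 2. The converse

This is the argument of [1] combined with the usual Singleton argument. In all entropy computations the secret is uniform and logarithms are to base q.

**Lemma 7.** Let β be e-decodable, and let D be a set of 2e parties. Then the messages outside D determine m. If B is disjoint from D and learns nothing, then Σ_{i∉B∪D} βᵢ ≥ L.

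*Proof.* Suppose that two honest message vectors belong to different secrets and agree outside D. Take half of the messages in D from each. The resulting vector differs from each of the two in at most e places, which contradicts e-decodability. This proves the first claim.

Let R be the complement of B ∪ D. Since Y_B is independent of m,

$$L=I(m;Y_B,Y_R)=I(m;Y_R\mid Y_B)\le\sum_{i\in R}\beta_i.\qquad∎$$

Taking B ∪ D to be the z + 2e parties with the largest entries gives (2). Taking D empty gives the necessity of (4).

## 3. Proof of Theorem 1

We keep the idea of [1, 3] of copying high coefficients of earlier polynomials into later ones. We make two changes. The secret symbols are rebalanced after every single polynomial, and different polynomials are downloaded from different sets of parties.

### 3.1 A general construction

Let F = F_q. The construction takes two pieces of data.

* Positive integers w₁,…,w_H with q^{w_g} ≥ n.
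* Nonnegative integers a(g,h), for 1 ≤ g ≤ h ≤ H, such that

$$\sum_{g\le h}a(g,h)=L,\qquad a(g,h+1)\le a(g,h).\tag{5}$$

We define lists R₁,…,R_H of secret symbols. Let R₁ = (m₁,…,m_L). For h > 1, let R_h be the concatenation, over g < h, of the entries of R_g in positions a(g,h)+1,…,a(g,h−1). By (5), R_h has length

$$\sum_{g<h}\big(a(g,h-1)-a(g,h)\big)=L-\big(L-a(h,h)\big)=a(h,h).$$

In particular, all the positions used exist.

Identify F^{w_g} linearly with the field F_g of order q^{w_g}. Cut R_g into consecutive blocks of length w_g, padding the last with zeros. This gives elements ρ_{g,0}, ρ_{g,1}, … of F_g. Put

$$f_g(x)=\kappa_g(x)+x^z\sum_{t\ge0}\rho_{g,t}x^t,$$

where the κ_g ∈ F_g[x] are independent uniform polynomials of degree less than z. Fix distinct points α_{g,1},…,α_{g,n} ∈ F_g. Party i stores f_g(α_{g,i}) for every g, which is w₁ + … + w_H symbols of F.

**Lemma 8.** The scheme is z-private. Moreover, fix h ≤ H. Suppose that for every g ≤ h the user receives values of f_g from at least

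$$z+2e+\lceil a(g,h)/w_g\rceil$$

distinct parties, and that at most e of these values are wrong. Then the user can recover m.

*Proof.* The values of κ_g at z distinct points are uniform, and they are independent for different g. So any z shares are uniform, whatever the secret is.

We recover R_h, R_{h−1}, …, R₁ in this order. Suppose that R_{g+1},…,R_h are known. Consider a position t of R_g with t > a(g,h). Since t ≤ a(g,g), there is an index g′ with g < g′ ≤ h and a(g,g′) < t ≤ a(g,g′−1). This entry was copied into R_{g′}, so it is known.

Subtract the contribution of all these known entries from f_g and from the received values. The remaining polynomial has degree less than z + ⌈a(g,h)/w_g⌉. We have at least 2e more evaluations than this bound, so Reed–Solomon decoding recovers the polynomial. This gives the rest of R_g. At the end we know R₁ = m. ∎

### 3.2 The complete scheme

Let q ≥ n. Take H = b, all w_g = 1, and

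$$a(g,h)=\#\{t\in\{1,\dots,L\}: t\equiv g \pmod h\}.$$

These numbers sum to L over g ≤ h. Also, a(g,h) counts the terms of g, g+h, g+2h, … that are at most L, so it is nonincreasing in h. Thus (5) holds. The encoder depends on neither β nor e.

Let p = z + 2e and suppose cut_p(β) ≥ L. Order the parties so that β₁ ≥ … ≥ βₙ, and put h = β_{p+1}. Then 1 ≤ h ≤ b. Since Σ_{i>p} βᵢ ≥ L, we can partition {1,…,L} into possibly empty intervals I_{p+1},…,Iₙ with |Iᵢ| ≤ βᵢ. The messages are as follows.

* Party i ≤ p sends its values of f₁,…,f_h.
* Party i > p sends its value of f_g for each g ≤ h that is congruent modulo h to an element of Iᵢ.

The second rule is McNaughton's wrap-around rule from scheduling [11].

Every party sends at most βᵢ symbols. Each Iᵢ is an interval of length at most h, so its elements are distinct modulo h. Hence f_g is received from exactly p + a(g,h) distinct parties, and Lemma 8 recovers m. The scheme is therefore complete.

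It remains to prove (3). If β has at most d nonzero entries and satisfies (2), its (p+1)-st largest entry is at least ⌈L/(d−p)⌉. The same then holds for its p largest entries, so the total is at least (3). Conversely, split L as evenly as possible among d − p of the available parties, and give each of the other p the entry ⌈L/(d−p)⌉ ≤ b. This profile satisfies (2) and has total (3). ∎

The list R_h has length ⌊L/h⌋. Encoding therefore takes O(n(L log 2b + zb)) field operations. Decoding uses at most b Reed–Solomon decodings.

**Example.** Let L = 5, z = 1 and b = 3. The polynomials are

$$f_1=\kappa_1+m_1x+\dots+m_5x^5,\qquad f_2=\kappa_2+m_4x+m_5x^2,\qquad f_3=\kappa_3+m_3x.$$

For β = (3,3,1,1) and e = 0, parties 1 and 2 send everything, party 3 sends its value of f₁, and party 4 sends its value of f₂. The user finds m₃, then m₄ and m₅, and then m₁ and m₂.

## 4. Proof of Theorem 2

We choose a profile in which almost every party withholds exactly one symbol. We then show that the withheld information forms an MDS code.

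Put r = n − z − k ≥ 1, e = ⌊(r−1)/2⌋ and n′ = z + k + 2e. Then n′ is n − 1 or n − 2. Let P = {1,…,n′}. Define β by βᵢ = b − 1 for i ∈ P, βₙ = k, and βᵢ = 0 otherwise. Since k ≤ b − 1,

$$\operatorname{cut}_{z+2e}(\beta)=k(b-1)+k=L.$$

So β is e-decodable. Let Yᵢ be its messages. In Steps 1 and 2, B ⊂ T ⊆ P are arbitrary sets with |B| = z and |T| = z + k.

*Step 1: the shares.* By completeness, X_T determines m. Since X_B is independent of m,

$$kb=I(m;X_{T\setminus B}\mid X_B)=H(X_{T\setminus B}\mid X_B)-H(X_{T\setminus B}\mid X_B,m).$$

The first term on the right is at most kb. So it equals kb, and the second term is zero. As B and T are arbitrary, we obtain two facts.

1. Each share in P is uniform and independent of any z other shares in P. In particular X_B is uniform.
2. The pair (m, X_B) determines X_P.

*Step 2: the messages.* Apply Lemma 7 with D = P∖T. It shows that (Y_T, Yₙ) determines m. Therefore

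$$kb=H(Y_{T\setminus B},Y_n\mid Y_B)-H(Y_{T\setminus B},Y_n\mid Y_B,m).$$

The first term is at most k(b−1) + k = kb. As before, we obtain two facts.

3. Each Yᵢ with i ∈ P is uniform on Σ^{b−1}.
4. The pair (m, Y_B) determines Y_P.

*Step 3: the code.* Fix a value (m\*, y\*) of (m, Y_P) that has positive probability. For i ∈ P, let Zᵢ ⊂ Σ^b be the set of shares whose message is yᵢ\*. By facts 1 and 3, |Zᵢ| = q. Let C ⊆ ∏_{i∈P} Zᵢ be the support of X_P given m = m\* and Y_P = y\*.

We claim that for every z-subset B of P, the projection C → ∏_{i∈B} Zᵢ is a bijection. It is injective by fact 2. For surjectivity, take x ∈ ∏_{i∈B} Zᵢ. The event {m = m\*, X_B = x} has positive probability, by fact 1 and privacy. On this event Y_B = y\*_B, so Y_P = y\* by fact 4. Thus x extends to a word of C.

Hence C is a q-ary MDS code of length n′ with q^z words.

*Step 4: the length bounds.* These are classical [12], and we include the proofs.

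Fix the values of z − 2 coordinates. This leaves q² words of length n′ − z + 2, any two of which agree in at most one place. A given word agrees with q − 1 others in each coordinate. So (n′−z+2)(q−1) ≤ q² − 1, which gives q ≥ n′ − z + 1.

Next, n′ ≥ z + 2, so we can project C onto z + 2 coordinates. The result has q^z words and minimum distance at least 3. Sphere packing gives 1 + (z+2)(q−1) ≤ q², so q ≥ z + 1.

Adding the two bounds gives 2q ≥ n′ + 2 ≥ n. ∎

## 5. Proof of Theorem 3

**(a)** We use Section 3.1 with different fields for different polynomials. Put w = ⌈log_q n⌉ and H = r + 1. For 1 ≤ h ≤ H let

$$s_h=N-h+1,\qquad J_h=\lceil L/s_h\rceil,\qquad w_h=J_h-J_{h-1},$$

with J₀ = 0. Then w₁ ≥ L/N ≥ w. For h > 1 we have w_h ≥ ⌊L/(s_h(s_h+1))⌋ ≥ w. So q^{w_h} ≥ n for all h.

Since L ≥ s_h(s_h−1),

$$(s_h-1)J_h\le (s_h-1)(L/s_h+1)\le L\le s_hJ_h.$$

As J_h = w₁ + … + w_h, we can choose integers

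$$(s_h-1)w_g\le a(g,h)\le s_hw_g\qquad(g\le h)$$

whose sum over g is L. They satisfy (5), because

$$a(g,h+1)\le s_{h+1}w_g=(s_h-1)w_g\le a(g,h).$$

The resulting share length is J_H = ⌈L/k⌉, which is optimal because L ≤ kb is necessary.

Let d = z + s_h. By Lemma 8, the first J_h symbols of any d shares determine m. These dJ_h symbols are F-linear forms in the L secret symbols and the zJ_h coordinates of κ₁,…,κ_h. So some L + zJ_h or fewer of them span all the others, and the user reads only those. This matches the lower bound (3), whose proof did not use q ≥ n.

**(b)** Suppose that shares take Q ≥ 2 values and the secret takes Q^k values. Put ℓ = log₂ Q^k.

Fix d and put s = d − z. Let x₁ ≥ … ≥ x_d be the binary logarithms of the sizes of the message sets. The proof of Lemma 7 gives x_{z+1} + … + x_d ≥ ℓ. Hence each of x₁,…,x_z is at least ℓ/s. Equality in (1) says that the total is ℓ + zℓ/s, which forces x₁ = ℓ/s.

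So Q^k is the s-th power of an integer, for every s with k ≤ s ≤ N. Every exponent in the prime factorization of Q^k is then divisible by Λ. Thus Q^k ≥ 2^Λ, that is, log₂ Q ≥ Λ/k.

Now let r ≥ 2 and N ≥ 2⌈log₂ n⌉ + 2. Then

$$\Lambda\ge\operatorname{lcm}(N,N-1,N-2)\ge \tfrac12N(N-1)(N-2)\ge N(N-1)\lceil\log_2 n\rceil .$$

Apply (a) with q = 2 and L = Λ. All the quotients L/(d−z) are integers, so the scheme meets (1) for every d. Its shares have Λ/k bits. ∎

## 6. Shamir's scheme and matroids

In this section parties send field traces, as in the Reed–Solomon repair schemes of Guruswami and Wootters [13]. Traces were applied to Shamir-type sharing in [6, 7, 14]. The new ingredient is Lemma 9, a statement about the linearized polynomials that underlie Gabidulin codes [15].

### 6.1 A basis lemma

Let F = F_q, let E be its extension of degree b, and let Tr: E → F be the trace. For 0 ≤ k ≤ b let

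$$G_k=\Big\{\sum_{t=0}^{k-1}\mu_tx^{q^t}:\ \mu_t\in E\Big\},$$

with G₀ = {0}. This is an F-space of dimension kb, and its members are F-linear maps from E to E. All dimensions below are over F. We use two standard facts.

* **(G1)** The kernel of a nonzero M ∈ G_k has dimension at most k − 1. Indeed, M has at most q^{k−1} roots.
* **(G2)** If V ⊆ E has dimension a, every F-linear map V → E is the restriction of a member of G_a. Indeed, restriction is injective by (G1), and both spaces have dimension ab.

**Lemma 9.** Let 1 ≤ k ≤ b, and let W be an F-space with G_{k−1} ⊆ W ⊆ G_k. Let U₁,…,U_b ⊆ E be F-subspaces, each of dimension less than q, and put U = U₁ × … × U_b. Then there is an F-basis c = (c₁,…,c_b) of E for which the bilinear form

$$\Phi_c(M,u)=\sum_{j=1}^b\operatorname{Tr}\big(c_jM(u_j)\big)$$

on W × U has rank min(dim W, dim U).

*Proof.* Let c be a basis for which the rank ρ is smaller than both dimensions. We find a basis with larger rank. Choose M ≠ 0 in the left kernel of Φ_c and u ≠ 0 in its right kernel.

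*Step 1: M(u_j) ≠ 0 for some j.* Let V be the span of u₁,…,u_b, and let a = dim V ≥ 1. By (G1), it suffices to show that a ≥ k.

Suppose that a ≤ k − 1. Take a nonzero linear map φ: V → F. The scalars φ(u_j) are not all zero and c is a basis, so ξ = Σ_j φ(u_j)c_j is nonzero. Choose η ∈ E with Tr(ηξ) ≠ 0. By (G2), some M′ ∈ G_a ⊆ W agrees with ηφ on V. Then Φ_c(M′,u) = Tr(ηξ) ≠ 0. This contradicts the choice of u.

*Step 2: perturbing c_j raises the generic rank.* This is the standard perturbation argument for spaces of matrices (compare [16]). Fix j from Step 1, and choose c′ ∈ E with Tr(c′M(u_j)) ≠ 0. Let A(σ,τ) be the form obtained on replacing c_j by σc_j + τc′. Then A(1,τ) = Φ_c + τΔ, where Δ(M,u) = Tr(c′M(u_j)) ≠ 0.

Choose bases of W and U in which Φ_c has matrix diag(I_ρ, 0), and in which M and u are the (ρ+1)-st basis vectors. The leading minor of order ρ + 1 of A(1,τ) is τΔ(M,u) plus terms of higher degree in τ. So A(1,τ) has rank greater than ρ over the rational function field F(τ).

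*Step 3: specializing.* Now write A(σ,τ) in a basis of U that is a union of bases of U₁,…,U_b. The columns belonging to U_j are homogeneous linear in (σ,τ), and the other columns are constant. By Step 2, some minor of order ρ + 1 is a nonzero polynomial. It is homogeneous of degree at most dim U_j ≤ q − 1. So it vanishes at no more than q − 1 of the q + 1 points of the projective line over F.

Since c_j is not in the span of the other cᵢ, the vector σc_j + τc′ lies in that span at no more than one projective point. At least one point avoids both conditions, and it gives a basis with rank greater than ρ. ∎

The proof is a deterministic algorithm. There are at most dim W rounds. Each round uses linear algebra and tests at most dim U_j + 2 projective points.

In both applications, given a profile β, we put

$$T_j=\{i:\beta_i\ge j\}\qquad(1\le j\le b).$$

Party i holds an element yᵢ ∈ E and sends the βᵢ symbols Tr(c_j yᵢ), for j ≤ βᵢ. The user thus knows Tr(c_j yᵢ) for every i ∈ T_j.

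### 6.2 Proof of Theorem 4

Put γ_t = γ^{q^t} for 0 ≤ t < k. These points are distinct because k ≤ b, and they lie outside F because b ≥ 2. A polynomial of degree less than z + k corresponds bijectively to its values at the γ_t and at any z of the αᵢ. So the scheme is z-private, and Lemma 7 gives the necessity of cut_z(β) ≥ L.

For sufficiency, put P(x) = ∏_t (x − γ_t), and define

$$y_i=\frac{f(\alpha_i)}{P(\alpha_i)},\qquad M(x)=-\sum_{t<k}\frac{f(\gamma_t)}{P'(\gamma_t)}\,x^{q^t}\in G_k.$$

Party i can compute yᵢ, and M determines the secret.

Fix j. Let λ_j = max(|T_j| − z, 0) and A_j(x) = ∏_{i∈T_j}(x − αᵢ). Define

$$U_j=\{g(\gamma)/A_j(\gamma):\ g\in F[x],\ \deg g<\lambda_j\}.$$

Since λ_j ≤ n − z ≤ b, this space has dimension λ_j. Also λ_j < q.

Suppose that λ_j > 0 and deg g < λ_j. The polynomial A_jP has z + λ_j + k distinct roots, and deg(gf) ≤ z + λ_j + k − 2. Interpolate gf at these roots. The top coefficient in Lagrange's formula must vanish, so

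$$\sum_{i\in T_j}\frac{g(\alpha_i)}{A_j'(\alpha_i)}\,y_i
=-\sum_{t<k}\frac{f(\gamma_t)}{P'(\gamma_t)}\,\frac{g(\gamma_t)}{A_j(\gamma_t)}
=M\!\left(\frac{g(\gamma)}{A_j(\gamma)}\right).$$

The second equality holds because g and A_j have coefficients in F.

The coefficients of the yᵢ on the left lie in F. Multiply by c_j and take traces. This shows that the user can compute Tr(c_jM(u_j)) for every u_j ∈ U_j. Hence the user knows Φ_c(M,u) for every u ∈ U.

The sum of the z largest entries of β equals Σ_j min(|T_j|, z). Therefore

$$\dim U=\sum_j\lambda_j=\operatorname{cut}_z(\beta)\ge kb.$$

Choose c by Lemma 9 with W = G_k. This choice depends only on β and the public parameters. Then Φ_c has rank dim W, so the values Φ_c(M,u) determine M. ∎

### 6.3 Proof of Theorem 5

Necessity is Lemma 7. For the construction, let K ⊆ Fⁿ be the row space of a matrix whose columns represent 𝓜. The dual space K^⊥ consists of the linear dependencies among the columns, and has dimension n − z ≤ b. Choose an F-linear map θ: Fⁿ → E that is injective on K^⊥. Let θᵢ be the image of the i-th unit vector.

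Put k = ⌈L/b⌉ ≤ b, and choose W of dimension L with G_{k−1} ⊆ W ⊆ G_k. Identify the secret with an element M ∈ W. Choose κ uniformly from the E-span of K, and give party i the share

$$y_i=M(\theta_i)+\kappa_i .$$

If B is independent, then κ_B is uniform on E^B. So B learns nothing.

For v ∈ K^⊥ we have Σᵢ vᵢyᵢ = M(θ(v)). Let U_j be the image under θ of the vectors of K^⊥ supported in T_j. As in Section 6.2, the user can compute Φ_c(M,u) for every u ∈ U. Also

$$\dim U_j=|T_j|-\operatorname{rank}(T_j)\le n-z<q.$$

The sets T_b ⊆ … ⊆ T₁ are nested. Take a maximal independent subset of T_b, and extend it successively to maximal independent subsets of T_{b−1},…,T₁. This gives an independent set B with |B ∩ T_j| = rank(T_j) for every j. By (4),

$$\dim U=\sum_j|T_j\setminus B|=\sum_{i\notin B}\beta_i\ge L.$$

Lemma 9 gives a basis c for which the messages determine M. ∎

For L = b, this is an ideal perfect scheme whose authorized sets are the dependent sets of 𝓜.

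### 6.4 Proof of Proposition 6

Fix ν Boolean variables. Form the standard graph that has one triangle for each of the O(ν³) possible clauses with three literals. The vertices of a triangle are its literals, and further edges join contradictory literals.

A formula with t ≥ 1 distinct clauses selects a set I of 3t vertices. An independent subset of I has at most t vertices, and t is attained exactly when the formula is satisfiable. So the indicator vector of I satisfies (4) with L = 2t + 1 exactly when the formula is unsatisfiable. By the hypothesis and Lemma 7, this happens exactly when that profile is decodable with linear messages.

Take as advice the fields and encoding matrices of the schemes for this graph, for all L ≤ n. The advice has polynomial size, since the randomness of a linear scheme can be reduced to at most nb field elements. The linear message maps and a decoding matrix then form a polynomial-size certificate of unsatisfiability, which is checked by matrix multiplication. ∎

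## 7. Limitations

Theorems 3–5 assume that no party lies. In Theorems 4 and 5 the parties compute on their shares, and we require b ≥ n − z. Theorem 1 has none of these restrictions. In all our schemes the user fixes the profile before the parties answer. I do not know whether completeness is possible over fields of size O(n) when each party must send its symbols in a fixed order.
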